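\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\WC}{\mathsf{W}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}

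\title[Compactness without inaccessible cardinals]{Compactness of abstract logics in the absence of inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke has shown that all abstract logics can have weak compactness cardinals in a universe without strongly inaccessible cardinals. We extend this result to larger theories and locate the size at which it fails. Relative to a proper class of Vop\v{e}nka cardinals, it is consistent that no cardinal is strongly inaccessible and every abstract logic has a cardinal $\kappa$ for which all ${<}\kappa$-satisfiable theories of size less than $2^\kappa$ are satisfiable. This bound is optimal. The same method yields a preservation theorem for every model in which the class of ordinals is not Mahlo. We also answer L\"ucke's question on stationary classes of subtle cardinals. Finally, we show that a negative answer to his question on weak L\"owenheim--Skolem--Tarski numbers would separate pseudopowers from covering numbers at a proper class of cardinals.
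\end{abstract}

\maketitle

\section{Introduction}

Compactness theorems for strong logics are often large cardinal axioms in another form. Magidor \cite{Magidor} proved that second-order logic has a strong compactness cardinal exactly when there is an extendible cardinal. Makowsky \cite{Makowsky} proved that all abstract logics have strong compactness cardinals exactly when Vop\v{e}nka's Principle holds. In particular, strong compactness for all logics yields a proper class of inaccessible cardinals.\footnote{We work in $\ZFC$, classes are definable with set parameters, and \emph{inaccessible} means strongly inaccessible.} This paper determines how large the theories have to be before compactness forces an inaccessible cardinal to exist.

\begin{definition}
Let $\kappa\leq\lambda$ be infinite cardinals. We call $\kappa$ a \emph{$\lambda$-compactness cardinal} for an abstract logic $\calL$ if each unsatisfiable $\calL$-theory of size at most $\lambda$ has an unsatisfiable subset of size less than $\kappa$.
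\end{definition}

The case $\lambda=\kappa$ defines \emph{weak} compactness cardinals, and \emph{strong} compactness cardinals are those that work for all $\lambda$. Boney, Dimopoulos, Gitman and Magidor \cite{BDGM} related weak compactness cardinals to the subtlety of $\Ord$, assuming a definable well-ordering of the universe. L\"ucke \cite{Luecke} then obtained characterizations in $\ZFC$.

To state them, call a class sequence $E=\langle E_\alpha\mid\alpha\in\Ord\rangle$ with $\emptyset\neq E_\alpha\subseteq\mathcal P(\alpha)$ a \emph{list}. Ordinals $\alpha<\beta$ form a \emph{coherent pair} for $E$ if $A\cap\alpha\in E_\alpha$ for some $A\in E_\beta$. The class $\Ord$ is \emph{essentially subtle} \cite{Patterns} if every list has a coherent pair in every closed unbounded class. It is \emph{essentially faint} if every list has a coherent pair above every ordinal. A cardinal $\delta$ is \emph{subtle} if every list has a coherent pair in every closed unbounded subset of $\delta$.

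\begin{theorem}[{\cite[Theorems 1.4, 1.6 and 1.14]{Luecke}}]\label{thm:Luecke}
\leavevmode
\begin{enumerate}
\item All abstract logics have weak compactness cardinals if and only if $\Ord$ is essentially faint. They all have stationary classes of such cardinals if and only if $\Ord$ is essentially subtle.
\item The existence of weak compactness cardinals for all abstract logics, together with the non-existence of inaccessible cardinals, is equiconsistent with a proper class of subtle cardinals.
\end{enumerate}
\end{theorem}

The model behind the second statement is obtained by adding Cohen subsets to $\LL$, assuming that the subtle cardinals of $\LL$ form a proper class without inaccessible limit points. The proof treats theories of size $\kappa$. Our first result removes the restriction on the size of theories, and it needs neither $\VV=\LL$ nor subtle cardinals. We say that \emph{$\Ord$ is not Mahlo} if some closed unbounded class contains no inaccessible cardinal.

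\begin{theorem}\label{thm:preservation}
Let $F$ be a class function that assigns a cardinal $F(\kappa)\geq\kappa$ to each infinite cardinal $\kappa$. Assume that $\Ord$ is not Mahlo and that, for every abstract logic, some $\kappa$ is an $F(\kappa)$-compactness cardinal. Then there is a definable class forcing whose generic extensions $\VV[G]$ have the following properties, where $F$ is computed in $\VV$:
\begin{enumerate}
\item $\VV[G]$ is a model of $\ZFC$ without inaccessible cardinals.
\item For every abstract logic $\calL$ of $\VV[G]$, there are arbitrarily large $\kappa$ such that all cardinals in $[\kappa,F(\kappa)]$ are preserved and $\kappa$ is an $F(\kappa)$-compactness cardinal for $\calL$ in $\VV[G]$.
\end{enumerate}
\end{theorem}

The choice $F(\kappa)=\kappa$ in L\"ucke's ground model gives the forcing direction of Theorem \ref{thm:Luecke}(2). The choice $F(\kappa)=\kappa^+$ shows that if $\kappa^+$-compactness for all logics implies the existence of one inaccessible cardinal, then it implies that $\Ord$ is Mahlo. The method also reaches the largest possible size of theories.

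\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item If $\ZFC$ is consistent with a proper class of Vop\v{e}nka cardinals, then it is consistent with the conjunction of the following statements:
\begin{enumerate}
\item There are no inaccessible cardinals.
\item For every abstract logic $\calL$, there is a proper class of cardinals $\kappa$ such that $2^{<\kappa}=2^\kappa$ is weakly inaccessible and $\kappa$ is a $\lambda$-compactness cardinal for $\calL$ whenever $\kappa\leq\lambda<2^\kappa$.
\end{enumerate}
\item If $\kappa$ is a $2^{<\kappa}$-compactness cardinal for first-order logic with the quantifier ``there are infinitely many'', then some cardinal $\mu\leq\kappa$ is inaccessible.
\end{enumerate}
\end{theorem}

The second part is a classical critical point argument, included because it shows that the first part is optimal. A hypothesis stronger than a proper class of subtle cardinals is necessary for the first part (Remark \ref{rem:sharp}).

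We next turn to the two questions that close \cite{Luecke}. Question 7.2 asks whether the consistency of a stationary class of subtle cardinals has a characterization like the ones given there for a proper class of subtle cardinals. We obtain one by extending Theorem \ref{thm:Luecke}(2) through the L\'evy hierarchy. As in \cite{Bagaria}, let $C^{(m)}$ be the class of all $\alpha$ with $\VV_\alpha\prec_{\Sigma_m}\VV$. Let $\WC_m$ be the scheme stating that every abstract logic has a weak compactness cardinal in $C^{(m)}$.

\begin{theorem}\label{thm:hierarchy}
The following statements are equivalent for each natural number $m$:
\begin{enumerate}
\item $\ZFC$ is consistent with a proper class of subtle cardinals in $C^{(m)}$.
\item There is a sentence $\phi$ such that $\ZFC+\phi$ is consistent and proves $\WC_m$.
\item $\ZFC+\WC_m$ is consistent with the absence of inaccessible cardinals from $C^{(m+1)}$.
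\item $\ZFC+\WC_m$ does not prove $\WC_{m+1}$.
\item $\ZFC+\WC_m$ does not prove that $\Ord$ is essentially subtle.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:stationary}
The following statements are equivalent:
\begin{enumerate}
\item $\ZFC$ is consistent with the scheme stating that the subtle cardinals form a stationary class.
\item For no $m$ does $\ZFC+\WC_m$ prove $\WC_{m+1}$.
\item For every $m$, some consistent extension of $\ZFC$ by one sentence proves $\WC_m$.
\end{enumerate}
\end{corollary}

Question 7.1 of \cite{Luecke} concerns \emph{weak L\"owenheim--Skolem--Tarski numbers}. For a logic $\calL$, these are the uncountable cardinals $\kappa$ such that every structure of size $\kappa$ with fewer than $\kappa$ symbols has a smaller substructure with the same $\calL$-theory. The question amounts to asking whether essential faintness provides such numbers for all logics. It does if the Singular Cardinal Hypothesis holds from some point on \cite[Corollary 6.8]{Luecke}. We do not settle the question, but we show that a counterexample needs much more than failures of that hypothesis. The notation is explained in Section \ref{sec:pcf}.

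\begin{theorem}\label{thm:pcf}
Assume that $\Ord$ is essentially faint and some abstract logic has no weak L\"owenheim--Skolem--Tarski number. Then, for a proper class of cardinals $\lambda$ of countable cofinality, a weakly Mahlo cardinal lies strictly between $\pp(\lambda)$ and $\cov(\lambda,\lambda,\omega_1,2)$.
\end{theorem}

Whether these two cardinals can differ at all is Shelah's open \emph{cov vs.\ pp problem} (see \cite{Eisworth}).

\section{Compactness and reflection}\label{sec:reflection}

We use the notion of abstract logic from \cite[Definition 5.2]{Luecke}. Languages are finitary and single-sorted. A logic $\calL$ consists of a class function assigning a set $\calL(\tau)$ of sentences to each language $\tau$, together with a satisfaction relation. We need the following properties.
\begin{itemize}
\item Isomorphic structures satisfy the same sentences.
\item If $\sigma$ is a sublanguage of $\tau$, then $\calL(\sigma)\subseteq\calL(\tau)$, and the truth of a sentence of $\calL(\sigma)$ depends only on the $\sigma$-reduct.
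\item A \emph{renaming}, that is, a type-preserving bijection between the symbols of two languages, induces a truth-preserving bijection between their sentences.
\item There is an infinite cardinal $o$ such that each sentence of $\calL(\tau)$ belongs to $\calL(\sigma)$ for a sublanguage $\sigma$ with fewer than $o$ symbols.
\end{itemize}
A theory $T\subseteq\calL(\tau)$ is satisfiable if it holds in some $\tau$-structure. When we construct a logic, we tacitly identify equivalent sentences.

It is convenient to replace logics by classes of structures. Translations of this kind go back to \cite{Makowsky}; see also \cite{BV}. The versions below keep track of both $\kappa$ and $\lambda$. All members of a class of structures share one language, and an \emph{embedding} is an isomorphism onto a substructure.

\begin{definition}
A class $\calK$ of structures is \emph{$(\kappa,\lambda)$-reflecting} if, for every $A\in\calK$ with $|A|\leq\lambda$, some $B\in\calK$ with $|B|<\kappa$ embeds into $A$.
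\end{definition}

This property is not affected by closing $\calK$ under isomorphisms, renaming its symbols, replacing functions and constants by their graphs, or adding empty relations.

\begin{lemma}\label{lem:logicToClass}
For every abstract logic $\calL$, there are a class $\calK$ of structures and a cardinal $\nu$ with the following property: if $\nu<\kappa\leq\lambda$ and $\calK$ is $(\kappa,\lambda)$-reflecting, then $\kappa$ is a $\lambda$-compactness cardinal for $\calL$.
\end{lemma}

\begin{proof}
Let $\nu=o$. Let $\Phi$ be the set of pairs $\langle\sigma,\phi\rangle$ such that $\sigma$ is a language whose symbols are ordinals below $\nu$ and $\phi\in\calL(\sigma)$.

A \emph{presentation} is a structure $X$ of the following kind. Its domain is partitioned by unary predicates $P_{\sigma,\phi}$, for $\langle\sigma,\phi\rangle\in\Phi$, and $S_t$, for each type $t$ of symbol (constant, $n$-ary function or $n$-ary relation). Let $\tau_X$ be the language whose symbols of type $t$ are the elements of $S_t$. In addition, $X$ has unary functions $f_s$ for $s<\nu$. If $p\in P_{\sigma,\phi}$, then the map $s\mapsto f_s(p)$, restricted to the symbols of $\sigma$, renames $\sigma$ to a sublanguage of $\tau_X$. In all other cases, $f_s(x)=x$.

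Given a $\tau_X$-structure $M$ and $p\in P_{\sigma,\phi}$, let $M^p$ be the $\sigma$-structure with the same domain that interprets $s$ as $M$ interprets $f_s(p)$. Say that $M$ \emph{satisfies} $X$ if $M^p\models\phi$ whenever $p\in P_{\sigma,\phi}$. Let $\calK$ be the class of presentations that no structure satisfies.

Assume that $\nu<\kappa\leq\lambda$ and $\calK$ is $(\kappa,\lambda)$-reflecting. Let $T\subseteq\calL(\tau)$ be unsatisfiable with $|T|\leq\lambda$. Each $\psi\in T$ arises from some $\langle\sigma,\phi\rangle\in\Phi$ by renaming $\sigma$ to a sublanguage of $\tau$. Choosing such data for each $\psi$ gives a presentation $X$ whose domain is the disjoint union of $T$ and the set of symbols used. For every $\tau$-structure $M$ and every $\psi\in P_{\sigma,\phi}$, we have $M^\psi\models\phi$ if and only if $M\models\psi$. Hence $X\in\calK$, and $|X|\leq\lambda$.

Take $Y\in\calK$ with $|Y|<\kappa$ and an embedding $e\colon Y\to X$. Pulling back a model of $T\cap\ran(e)$ along $e$ would give a $\tau_Y$-structure that satisfies $Y$. So $T\cap\ran(e)$ is unsatisfiable.
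\end{proof}

\begin{lemma}\label{lem:classToLogic}
For every class $\calK$ of structures and every cardinal $\nu$, there is an abstract logic $\calL$ with the following property: if $\kappa$ is a $\lambda$-compactness cardinal for $\calL$, then $\kappa>\nu$ and, for every $A\in\calK$ with $|A|\leq\lambda$, some $B\in\calK$ with $|B|<\kappa$ embeds elementarily into $A$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is infinite and the language $\sigma$ of $\calK$ has at most $\nu$ symbols. Let $P$ be a new unary predicate. Let $\psi$ hold in a structure $M$ for $\sigma\cup\{P\}$ if no member of $\calK$ has an elementary embedding into the $\sigma$-reduct of $M$ with range contained in $P^M$. Obtain $\calL$ from first-order logic by adding all renamings of $\psi$ and, for each infinite cardinal $\mu\leq\nu$, a sentence saying that the domain has size less than $\mu$.

Let $\kappa$ be a $\lambda$-compactness cardinal for $\calL$. If $\kappa\leq\nu$, then the theory stating that the domain has size less than $\kappa$ and that $\kappa$ given constants are distinct contradicts compactness. Thus $\kappa>\nu$.

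Given $A\in\calK$ with $|A|\leq\lambda$, let $T$ consist of $\psi$, the elementary diagram of $A$ in constants $c_a$, and the sentences $P(c_a)$ for $a\in A$. Then $T$ is unsatisfiable and has size at most $\lambda$. Let $T_0\subseteq T$ be unsatisfiable of size less than $\kappa$. Interpret $P$ in $A$ as the set of all $a$ with $P(c_a)\in T_0$. The only sentence of $T_0$ that can fail in this expansion is $\psi$, and its failure provides $B$.
\end{proof}

We can already prove the negative half of Theorem \ref{thm:threshold}.

\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
Choose $X\prec\VV_{\kappa+\omega}$ of size $2^{<\kappa}$ that contains $\kappa$ and all bounded subsets of $\kappa$. To the elementary diagram of $X$, add the statement that every element of $c_\omega$ has finitely many elements, and the sentences $c\in c_\kappa$ and $c\neq c_\alpha$ for $\alpha<\kappa$. Every subset of size less than $\kappa$ holds in an expansion of $X$. So the theory has a model $N$, and we get an elementary embedding $j\colon X\to N$.

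Let $\mu\leq\kappa$ be least such that $j(\mu)$ has an $N$-element $d\notin j[\mu]$. Then $\mu$ is a limit ordinal greater than $\omega$, and $N\models j(\alpha)<d$ for all $\alpha<\mu$.

Suppose that $X$ contains a cofinal map $f\colon\alpha\to\mu$ with $\alpha<\mu$. All $N$-elements of $j(\alpha)$ lie in $j[\alpha]$, so $d$ bounds the range of $j(f)$ in $j(\mu)$. This is impossible, and hence $\mu$ is regular.

Suppose that $X$ contains an injection $f\colon\mu\to\mathcal P(\alpha)$ with $\alpha<\mu$. The set
\[x=\{\beta<\alpha\mid N\models j(\beta)\in j(f)(d)\}\]
belongs to $X$, and $N\models j(x)=j(f)(d)$. By elementarity, $x=f(\xi)$ for some $\xi<\mu$. Then $d=j(\xi)$, a contradiction. So $\mu$ is inaccessible.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $\kappa$ is a $\kappa^+$-compactness cardinal for second-order logic. Repeat the first paragraph of this proof with $X\prec\VV_{\kappa^++\omega}$ of size $\kappa^+$, where $\kappa^++1\subseteq X$, and require $N$ to be well-founded. This gives an elementary embedding of $\LL_{\kappa^+}$ into a level of $\LL$ with critical point at most $\kappa$. Hence $0^\#$ exists \cite[Theorem 18.27]{Jech}, and $\LL_{\omega_1}$ is a model of $\ZFC$ with a proper class of subtle cardinals. The theory in Theorem \ref{thm:threshold}(1) therefore has greater consistency strength than the one in Theorem \ref{thm:Luecke}(2).
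\end{remark}

\section{Destroying all inaccessible cardinals}\label{sec:forcing}

Let $C$ be a closed unbounded class of $\beth$-fixed points that has no regular limit point. For $\gamma\in C\cup\{\omega\}$, let $\gamma^*$ be the least element of $C$ above $\gamma$. Let $\PP_C$ be the product with set-sized supports of the forcings $\Add(\gamma^+,\gamma^*)$ for $\gamma\in C\cup\{\omega\}$.

Concretely, a condition is a function with values in $2$ whose domain is a set of triples $\langle\gamma,i,\eta\rangle$ with $\gamma\in C\cup\{\omega\}$, $i<\gamma^*$ and $\eta<\gamma^+$, at most $\gamma$ of which begin with any given $\gamma$. We call $i$ the \emph{column} of the triple. The suborders $\PP_{<\gamma}$, $\PP_{\leq\gamma}$ and $\PP_{>\gamma}$ are obtained by restricting the first coordinate.

For $\gamma\in C$, the order $\PP_{<\gamma}$ has size at most $2^\gamma$. Hence $\PP_{\leq\gamma}$ satisfies the $(2^\gamma)^+$-chain condition, while $\PP_{>\gamma}$ is closed under descending sequences of length at most $\gamma^*$. From these factorizations, the usual analysis of Easton products \cite[pp.~233--237]{Jech} gives the following facts without any appeal to the GCH. The forcing relation is definable, generic extensions $\VV[G]$ satisfy $\ZFC$, and every function from $\gamma^*$ to $\VV$ in $\VV[G]$ lies in $\VV[G\cap\PP_{\leq\gamma}]$. In particular, cardinals in $(2^\gamma,\gamma^*]$ remain cardinals, and the regular ones remain regular.

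\begin{lemma}\label{lem:noInaccessibles}
If $G$ is $\PP_C$-generic over $\VV$, then $\VV[G]$ has no inaccessible cardinals.
\end{lemma}

\begin{proof}
An inaccessible cardinal $\theta$ of $\VV[G]$ is inaccessible in $\VV$, so it is not a limit point of $C$. Thus $(\gamma^+)^\VV<\theta\leq\gamma^*$ for some $\gamma\in C\cup\{\omega\}$. But $G$ adds $\gamma^*$ distinct subsets of $(\gamma^+)^\VV$.
\end{proof}

The next lemma is the central step. The idea of permuting Cohen coordinates comes from the proof of \cite[Theorem 1.14]{Luecke}, where it serves to lift elementary embeddings. Compactness at cardinals that are not strong limits was studied much earlier by Boos \cite{Boos} for infinitary logic. Here we treat the names themselves as structures of the ground model. No embedding has to be lifted, and all sizes below $\gamma^*$ are handled together.

\begin{lemma}\label{lem:transfer}
Let $G$ be $\PP_C$-generic over $\VV$ and let $\calK$ be a class of structures of $\VV[G]$. Then there is $z\in\VV$ such that, for every sufficiently large $\gamma\in C$, there is a class $\calK_\gamma$ of structures of $\VV$ with the following properties:
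\begin{enumerate}
\item In $\VV$, the class $\calK_\gamma$ is closed under isomorphisms and definable from $\gamma$ and $z$, and its language has rank less than $(2^\gamma)^+$.
\item If $(2^\gamma)^\VV<\kappa\leq\lambda<\gamma^*$ and $\calK_\gamma$ is $(\kappa,\lambda)$-reflecting in $\VV$, then $\calK$ is $(\kappa,\lambda)$-reflecting in $\VV[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\calK$ is closed under isomorphisms and that its language $\sigma$ is relational and belongs to $\VV$. Let $\chi(v,\dot y^G)$ define $\calK$ in $\VV[G]$. Let $z$ consist of $\sigma$, $\dot y$ and a parameter defining $C$. Fix $\gamma\in C$ with $z\in\VV_\gamma$, so that $\dot y$ is a $\PP_{<\gamma}$-name. From now on, columns are those of triples beginning with $\gamma$.

Work in $\VV$ and set $\mu=2^\gamma$. Let $Q$ be the set of conditions in $\PP_{\leq\gamma}$ that use only columns below $\mu$. For an injection $g\colon\mu\to\gamma^*$ and $q\in Q$, let $g\cdot q$ result from $q$ by moving each column $i$ to $g(i)$.

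Consider the language with constants $c_i$ for $i<\mu$, unary predicates $U_q$ for $q\in Q$ and, for every $n$-ary symbol $s$ of $\sigma$, $n$-ary functions $f_{s,i}$ for $i<\mu$ and $n$-ary predicates $W_{s,Y}$ for $Y\subseteq Q$. It can be chosen of rank less than $\mu^+$. A \emph{pattern} is a structure $X$ for this language, of size less than $\gamma^*$, that satisfies two requirements:
\begin{itemize}
\item The $c_i$ are distinct, and there is $q_X\in Q$ such that $U_{q_X}$ is the whole domain and all other $U_q$ are empty.
\item For all $s$ and $\vec a$, the values $f_{s,i}(\vec a)$ for $i<\mu$ are distinct, and $W_{s,Y}(\vec a)$ holds for exactly one set $Y=Y_{s,\vec a}$.
\end{itemize}
Given a pattern $X$ and an injection $h\colon X\to\gamma^*$, set $g(i)=h(c_i)$ and $g_{s,\vec a}(i)=h(f_{s,i}(\vec a))$. Let $p_{X,h}=g\cdot q_X$. Let $\dot A_{X,h}$ be the canonical name for the $\sigma$-structure on the domain of $X$ in which $s(\vec a)$ holds exactly when the generic filter meets
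\[\{g_{s,\vec a}\cdot q\mid q\in Y_{s,\vec a}\}.\]
Define $\calK_\gamma$ to be the class of patterns $X$ such that
\begin{equation}\label{eq:forces}
p_{X,h}\Vdash_{\PP_C}\chi(\dot A_{X,h},\dot y)
\end{equation}
for some injection $h\colon X\to\gamma^*$. Then (1) holds.

\begin{claim*}
If $X\in\calK_\gamma$, then \eqref{eq:forces} holds for every injection $h\colon X\to\gamma^*$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $h$ satisfy \eqref{eq:forces}. Since $|X|<\gamma^*$, any other injection has the form $\pi\circ h$ for a permutation $\pi$ of $\gamma^*$. Permuting columns by $\pi$ is an automorphism of $\PP_C$. It fixes $\dot y$, sends $p_{X,h}$ to $p_{X,\pi\circ h}$, and sends $\dot A_{X,h}$ to $\dot A_{X,\pi\circ h}$.
\end{proof}

\begin{claim*}
Let $A\in\calK$ have as its domain a cardinal $\theta$ with $\mu<\theta<\gamma^*$. Then $\VV$ contains a pattern $X\in\calK_\gamma$ with domain $\theta$ and an injection $h\colon\theta\to\gamma^*$ such that $p_{X,h}\in G$ and $A=\dot A_{X,h}^G$.
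\end{claim*}

\begin{proof}[Proof of the Claim]
The structure $A$ belongs to $\VV[G\cap\PP_{\leq\gamma}]$. So $\VV$ contains a family of antichains $Z_{s,\vec a}\subseteq\PP_{\leq\gamma}$ such that $s(\vec a)$ holds in $A$ exactly when $G$ meets $Z_{s,\vec a}$. Let $\dot A$ be the name determined by this family. Choose $r\in G$ forcing $\chi(\dot A,\dot y)$, and let $p$ be its restriction to $\PP_{\leq\gamma}$.

Then $p$ forces the same statement. Otherwise, let $r'\leq p$ force its negation. The triples on which $r$ and $r'$ disagree all belong to $\PP_{>\gamma}$. Flipping the values at these triples is an automorphism that fixes $\dot A$ and $\dot y$ and makes $r'$ compatible with $r$, a contradiction.

By the chain condition, each $Z_{s,\vec a}$ uses at most $\mu$ columns, and so does $p$. In $\VV$, choose an injection $h\colon\theta\to\gamma^*$ whose range contains all of these columns. For all $s$ and $\vec a$, choose distinct ordinals $f_{s,i}(\vec a)<\theta$, for $i<\mu$, whose images under $h$ include the columns used by $Z_{s,\vec a}$. Set
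\[Y_{s,\vec a}=\{q\in Q\mid g_{s,\vec a}\cdot q\in Z_{s,\vec a}\}.\]
Choose the $c_i$ and $q_X$ in the same way for $p$. The resulting pattern satisfies $p_{X,h}=p$ and $\dot A_{X,h}=\dot A$, so it lies in $\calK_\gamma$.
\end{proof}

To prove (2), it suffices to consider $A\in\calK$ whose domain is a cardinal in $[\kappa,\lambda]$. Take $X$ and $h$ from the second claim. In $\VV$, there are $X'\in\calK_\gamma$ with $|X'|<\kappa$ and an embedding $e\colon X'\to X$. Set $h'=h\circ e$ and $B=\dot A_{X',h'}^G$.

Since $e$ preserves the $c_i$ and the $U_q$, we have $p_{X',h'}=p_{X,h}\in G$. The first claim gives $B\in\calK$. Since $e$ preserves the $f_{s,i}$ and the $W_{s,Y}$, the same set of conditions determines $s(\vec a)$ in $B$ and $s(e(\vec a))$ in $A$. Thus $e$ embeds $B$ into $A$.
\end{proof}

An inaccessible cardinal $\delta$ is a \emph{Vop\v{e}nka cardinal} if, among any $\delta$ structures in $\VV_\delta$ for a common language in $\VV_\delta$, one embeds elementarily into another (see \cite[Section 24]{Kanamori}).

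\begin{proof}[Proof of Theorem \ref{thm:threshold}(1)]
Start with a proper class of Vop\v{e}nka cardinals. By cutting the universe at their least inaccessible limit, if there is one, we may assume that they have no regular limit point. Let $C$ be the closure of this class and let $G$ be $\PP_C$-generic. Lemma \ref{lem:noInaccessibles} gives (a).

Let $\calL$ be an abstract logic of $\VV[G]$. Apply Lemma \ref{lem:logicToClass} in $\VV[G]$ to obtain $\calK$ and $\nu$. Take any $\gamma\in C$ above $\nu$ for which Lemma \ref{lem:transfer} provides $\calK_\gamma$. Then $\delta=\gamma^*$ is a Vop\v{e}nka cardinal in $\VV$.

In $\VV$, there is $\kappa<\delta$ such that $\calK_\gamma$ is $(\kappa,\lambda)$-reflecting whenever $\kappa\leq\lambda<\delta$. Otherwise, we could recursively choose $X_\xi\in\calK_\gamma\cap\VV_\delta$, for $\xi<\delta$, such that no member of $\calK_\gamma$ of size at most $\sup_{\zeta<\xi}|X_\zeta|$ embeds into $X_\xi$. These structures have strictly increasing sizes and none embeds into another, contrary to the choice of $\delta$.

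We may increase $\kappa$, so assume that $\kappa>(2^\gamma)^\VV$. By Lemmas \ref{lem:transfer} and \ref{lem:logicToClass}, in $\VV[G]$ the cardinal $\kappa$ is a $\lambda$-compactness cardinal for $\calL$ whenever $\kappa\leq\lambda<\delta$.

The cardinal $\delta$ remains weakly inaccessible. Every subset of $\kappa$ in $\VV[G]$ has a nice $\PP_{\leq\gamma}$-name, and there are only $\delta$ such names. Since $G$ adds $\delta$ subsets of $(\gamma^+)^\VV$, we get $2^{<\kappa}=2^\kappa=\delta$ in $\VV[G]$. As $\gamma$ was arbitrarily large, (b) follows.
\end{proof}

\section{Localizing compactness}\label{sec:local}

The languages of the classes $\calK_\gamma$ grow with $\gamma$, and Lemma \ref{lem:transfer} needs reflection below $\gamma^*$. The hypothesis of Theorem \ref{thm:preservation} does not say where compactness cardinals lie. In this section, we show that they can be confined to suitable intervals.

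Let $D$ be a closed unbounded class of $\beth$-fixed points and let $E$ be a list. A \emph{$(D,E)$-structure of height} $\gamma\in D$ is a structure
\[\langle\VV_\gamma,\in,D\cap\gamma,R,A_\gamma\rangle,\]
where $A_\alpha\in E_\alpha$ for $\alpha\leq\gamma$ and $R=\{\langle\alpha,\eta\rangle\mid\alpha<\gamma,\ \eta\in A_\alpha\}$. Such structures exist for every $\gamma\in D$ and have size $\gamma$.

The next proof uses Kunen's theorem that no $\VV_{\alpha+2}$ has a non-trivial elementary embedding into itself \cite[Corollary 23.14]{Kanamori}. It adapts an argument from \cite[Lemma 6.4]{Luecke}.

\begin{lemma}\label{lem:rigid}
Assume that $E$ has no coherent pair in $D$. If $j$ is an elementary embedding of a $(D,E)$-structure of height $\beta$ into one of height $\gamma$, then $\beta=\gamma$. If all isolated points of $D$ have uncountable cofinality, then $j$ is the identity.
\end{lemma}

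\begin{proof}
Clearly $\beta\leq\gamma$. Write $A_\alpha$ and $A'_\alpha$ for the sets belonging to the two structures. If $j$ moves no ordinal, then it is the inclusion map and $A_\beta=A'_\gamma\cap\beta$. This forces $\beta=\gamma$.

Suppose that $j$ has a critical point $\mu<\beta$. If $\mu\in D$, then $j(\mu)\in D$ and $A_\mu=A'_{j(\mu)}\cap\mu$, which gives a coherent pair. So $\mu\notin D$, and $\eta=\sup(D\cap\mu)$ is less than $\mu$. Let $\alpha$ be the least element of $D$ above $\eta$, so that $\mu<\alpha\leq\beta$. If $\alpha<\beta$, then $j(\alpha)=\alpha$, and the restriction of $j$ to $\VV_{\alpha+2}$ contradicts Kunen's theorem.

Thus $D\cap\beta$ has no element above $\eta$. By elementarity, neither has $D\cap\gamma$. Hence $\beta=\gamma$ is an isolated point of $D$. If its cofinality is uncountable, then $\sup_{n<\omega}j^n(\mu)$ is a fixed point of $j$ between $\mu$ and $\beta$, and Kunen's theorem again gives a contradiction.
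\end{proof}

We will apply this to the following list $E^{\mathrm{sing}}$. For a singular cardinal $\alpha$, let $E^{\mathrm{sing}}_\alpha$ consist of the unbounded sets $A\subseteq\alpha$ with $\min(A)=\otp(A)=\cf(\alpha)$. For other $\alpha$, let $E^{\mathrm{sing}}_\alpha=\mathcal P(\alpha)$. A non-empty proper initial segment of a set of ordinals has the same minimum and a smaller order type. So no two singular cardinals form a coherent pair for $E^{\mathrm{sing}}$.

For the rest of this section, assume the hypotheses of Theorem \ref{thm:preservation}. There is a closed unbounded class of singular $\beth$-fixed points that are closed under $F$. Let $D$ be the closure of the class of its members of uncountable cofinality. Both conclusions of Lemma \ref{lem:rigid} then hold for $E^{\mathrm{sing}}$ and every class of the form $D\setminus(\xi+1)$.

For $\beta\in D$, let $\beta'$ be the next element of $D$. Write $\OD_x$ for the class of sets that are definable from ordinals and $x$. Call $\beta\in D$ \emph{good} if the following holds for every pair $x=\langle\sigma,y\rangle\in\VV_\beta$ in which $\sigma$ is a language: each set of $\sigma$-structures that belongs to $\OD_x$ is $(\kappa,F(\kappa))$-reflecting for some cardinal $\kappa\in(\beta,\beta')$.

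\begin{lemma}\label{lem:good}
There is a proper class of good cardinals.
\end{lemma}

\begin{proof}
Suppose not. After replacing $D$ by some $D\setminus(\xi+1)$, no element of $D$ is good. Whenever $x\in\VV_\beta$ witnesses that $\beta$ is not good, let $K_{\beta,x}$ be the least counterexample in the canonical well-ordering of $\OD_x$.

We combine these sets into one class $\calK$ in a countable language. A member of $\calK$ has two disjoint parts, distinguished by a predicate. The first part is a $(D,E^{\mathrm{sing}})$-structure of some height $\beta$, with a constant naming an element $x$ of $\VV_\beta$. Either the second part is empty, or $K_{\beta,x}$ is defined and the second part is a copy of some $A\in K_{\beta,x}$. In the latter case, the symbols of $A$ are elements of the first part. We record $A$ by relations $S_n(s,a_1,\dots,a_n)$, which say that the tuple belongs to the interpretation of $s$, or to its graph.

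By Lemma \ref{lem:classToLogic} and our hypothesis, there is $\kappa>\min(D)$ such that every member of $\calK$ of size at most $F(\kappa)$ admits an elementary embedding from a member of size less than $\kappa$. By Lemma \ref{lem:rigid}, the first parts of two such members have the same height, and the embedding is the identity on them. Considering members with empty second part, we see that $\kappa\notin D$. Hence $\beta<\kappa<\beta'$ for some $\beta\in D$.

Let $x$ witness that $\beta$ is not good, and let $A\in K_{\beta,x}$ have size at most $F(\kappa)$. Form a member of $\calK$ from $\beta$, $x$ and $A$. It has size at most $F(\kappa)$, so a member of size less than $\kappa$ embeds elementarily into it. That member has the same $\beta$ and $x$, and its second part is non-empty. Since the embedding fixes all symbols, it embeds some $B\in K_{\beta,x}$ of size less than $\kappa$ into $A$. Thus $K_{\beta,x}$ is $(\kappa,F(\kappa))$-reflecting, contrary to its choice.
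\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:preservation}]
Let $C\subseteq D$ be the class of limits of good cardinals. It is closed and unbounded and contains no regular cardinal. Let $G$ be $\PP_C$-generic. Lemma \ref{lem:noInaccessibles} gives (1).

Given an abstract logic $\calL$ of $\VV[G]$, take $\calK$ and $\nu$ from Lemma \ref{lem:logicToClass}, and then take $z$ from Lemma \ref{lem:transfer}. Let $\gamma\in C$ be any cardinal above $\nu$ such that $z\in\VV_\gamma$ and $\calK_\gamma$ is defined. Work in $\VV$, and choose a good $\beta$ with $\gamma<\beta<\beta'<\gamma^*$. Then $2^\gamma<\beta$, and the language $\sigma$ of $\calK_\gamma$ belongs to $\VV_\beta$.

The members of $\calK_\gamma$ whose domains are ordinals below $\beta'$ form a set in $\OD_{\langle\sigma,z\rangle}$. This set is $(\kappa,F(\kappa))$-reflecting for some $\kappa\in(\beta,\beta')$. Since $F(\kappa)<\beta'$ and $\calK_\gamma$ is closed under isomorphisms, the same is true of $\calK_\gamma$. Now $2^\gamma<\kappa\leq F(\kappa)<\gamma^*$, so (2) follows from Lemmas \ref{lem:transfer} and \ref{lem:logicToClass}.
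\end{proof}

\section{Weak compactness cardinals in $C^{(m)}$}\label{sec:hierarchy}

For $m\geq1$, the class $C^{(m)}$ is closed, unbounded and $\Pi_m$-definable, and it consists of $\beth$-fixed points \cite{Bagaria}.

\begin{lemma}\label{lem:pairs}
If $m\geq1$ and $\WC_m$ holds, then every list has a coherent pair in $C^{(m)}\setminus(\xi+1)$ for every ordinal $\xi$. In particular, $C^{(m)}$ contains an inaccessible cardinal.
\end{lemma}

\begin{proof}
Let $E$ be a list and $D=C^{(m)}\setminus(\xi+1)$. Apply Lemma \ref{lem:classToLogic} to the class of $(D,E)$-structures and a cardinal above $\xi$. The resulting logic has a weak compactness cardinal $\kappa\in D$. So a $(D,E)$-structure of smaller height embeds elementarily into one of height $\kappa$, and Lemma \ref{lem:rigid} shows that $E$ has a coherent pair in $D$. For the last statement, take $E=E^{\mathrm{sing}}$.
\end{proof}

The following lemma refines \cite[Theorem 1.7]{Luecke}. Its proof is modeled on the fact, due to Matet \cite{Matet}, that a faint cardinal is subtle or a limit of subtle cardinals.

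\begin{lemma}\label{lem:HOD}
Assume that $m\geq1$, that $\WC_m$ holds, and that $\Ord$ is not essentially subtle. Then a proper class of elements of $C^{(m)}$ are subtle in $\HOD$.
\end{lemma}

\begin{proof}
Fix $\xi$ and set $D=C^{(m)}\setminus(\xi+1)$. Call an ordinal $\varepsilon$ \emph{small} if $\HOD$ contains a sequence $\langle B_\alpha\mid\alpha\in D\cap\varepsilon\rangle$ with $B_\alpha\subseteq\alpha$ and $B_\alpha\neq B_\beta\cap\alpha$ whenever $\alpha<\beta$. In this case, let $\langle B^\varepsilon_\alpha\mid\alpha\in D\cap\varepsilon\rangle$ be the least such sequence in the canonical well-ordering of $\HOD$.

We use the following construction twice. Let $\delta$ be a limit ordinal or $\Ord$, and assume that all ordinals below $\delta$ are small. Let $c$ be closed and unbounded in $\delta$, and let $E$ be a list without coherent pairs in $c$. Coding pairs by G\"odel's pairing function, define, for $\alpha\in D\cap\delta$,
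\[
E'_\alpha=
\begin{cases}
\bigl\{\{\langle0,0\rangle\}\cup(\{2\}\times A)\bigm| A\in E_\alpha\bigr\}&\text{if }\alpha\in c,\\[2pt]
\bigl\{\{\langle1,\sup(c\cap\alpha)\rangle\}\cup(\{2\}\times B_\alpha^{\min(c\setminus\alpha)})\bigr\}&\text{if }\alpha\notin c.
\end{cases}
\]
Set $E'_\alpha=\{\emptyset\}$ for all other $\alpha$. Then $E'$ has no coherent pair in $D\cap\delta$. Indeed, each set in the display contains exactly one pair beginning with $0$ or $1$, and the two sets witnessing coherence must share it. So the two ordinals either both lie in $c$ or both lie in the same gap of $c$. The first case contradicts the choice of $E$. The second contradicts the choice of the sets $B^\varepsilon_\alpha$, where $\varepsilon$ is the upper end of the gap.

If every ordinal were small, then this construction, applied to a failure of essential subtlety, would contradict Lemma \ref{lem:pairs}. Let $\delta$ be the least ordinal that is not small.

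Suppose that $\varepsilon=\sup(D\cap\delta)$ is less than $\delta$. Assign the set $\{1+\eta\mid\eta\in B^\varepsilon_\alpha\}$ to each $\alpha\in D\cap\varepsilon$, and assign $\{0\}$ to $\varepsilon$ if $\varepsilon\in D$. This sequence shows that $\delta$ is small, a contradiction. Hence $\delta$ is a limit point of $D$, and so $\xi<\delta\in C^{(m)}$.

Finally, suppose that $\delta$ is not subtle in $\HOD$. Then $\HOD$ contains a closed unbounded set $c\subseteq\delta$ and a sequence $\langle A_\alpha\mid\alpha<\delta\rangle$ such that the singletons $E_\alpha=\{A_\alpha\}$ admit no coherent pair in $c$. The resulting sets $E'_\alpha$ are singletons, and their elements form a sequence in $\HOD$. Again $\delta$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}]
Lemma \ref{lem:pairs}, applied to $m+1$, shows that (3) implies (4). By Theorem \ref{thm:Luecke}(1), essential subtlety implies $\WC_{m+1}$, so (4) implies (5). No consistent extension of $\ZFC$ by one sentence proves that $\Ord$ is essentially subtle \cite[Proposition 1.9]{Luecke}, so (2) implies (5). For $m=0$, statements (1), (2), (3) and (5) are equivalent by \cite[Theorems 1.6, 1.10 and 1.14]{Luecke}. Assume from now on that $m\geq1$, and let $\phi_m$ state that $C^{(m)}$ contains a proper class of subtle cardinals.

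To derive (2) from (1), we show that $\phi_m$ implies $\WC_m$. Given a logic $\calL$, take $\calK$ and $\nu$ from Lemma \ref{lem:logicToClass}. After increasing $\nu$, we may assume that $\calK$ is closed under isomorphisms and has a relational language whose symbols are ordinals below $\nu$. Let $\delta\in C^{(m)}$ be subtle with $\delta>\nu$. As $\delta$ is inaccessible,
\[c=\{\kappa\in(\nu,\delta)\mid\VV_\kappa\prec\VV_\delta\}\]
is a closed unbounded subset of $\delta$ contained in $C^{(m)}$.

Suppose that $\calK$ is $(\kappa,\kappa)$-reflecting for no $\kappa\in c$. For each $\kappa\in c$, choose a counterexample $A_\kappa\in\calK$ with domain $\kappa$, and code it as a subset of $\kappa$ by G\"odel pairing. Subtlety gives $\alpha<\beta$ in $c$ such that $A_\alpha$ is a substructure of $A_\beta$, a contradiction. Hence $c$ contains a weak compactness cardinal for $\calL$.

To derive (3) from (1), work in a model of $\phi_m$. We may assume that $C^{(m+1)}$ has a least inaccessible element $\theta$. Subtlety is a $\Pi_1$-property, so the existence of a subtle element of $C^{(m)}$ above a given ordinal is a $\Sigma_{m+1}$-statement. Thus $\VV_\theta$ satisfies $\ZFC+\phi_m$, and hence $\WC_m$. By the minimality of $\theta$, no inaccessible $\alpha<\theta$ satisfies $\VV_\alpha\prec_{\Sigma_{m+1}}\VV_\theta$.

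To derive (1) from (5), work in a model of $\WC_m$ in which $\Ord$ is not essentially subtle. Lemma \ref{lem:HOD} gives a proper class of $\delta\in C^{(m)}$ that are subtle in $\HOD$, and therefore in $\LL$. For such $\delta$, we have $\VV_\delta\cap\LL=\LL_\delta$. Relativizing a $\Sigma_m$-formula to $\LL$ gives a $\Sigma_m$-formula, so $\LL_\delta\prec_{\Sigma_m}\LL$. Thus $\phi_m$ holds in $\LL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stationary}]
For $m\geq1$, a closed unbounded class with a $\Sigma_m$-definition contains all sufficiently large elements of $C^{(m)}$. So the scheme in (1) is equivalent to the set of all sentences $\phi_m$. Since $\phi_{m+1}$ implies $\phi_m$, this set is consistent with $\ZFC$ if and only if each $\phi_m$ is. Now apply Theorem \ref{thm:hierarchy}.
\end{proof}

\section{Weakly shrewd cardinals and pseudopowers}\label{sec:pcf}

A cardinal $\kappa$ is \emph{weakly shrewd} \cite{Shrewd} if, whenever $\theta>\kappa$ is a cardinal, $z\subseteq\kappa$ and $\HH(\theta)\models\varphi(z,\kappa)$, there are cardinals $\bar\kappa<\bar\theta$ with $\bar\kappa<\kappa$ and $\HH(\bar\theta)\models\varphi(z\cap\bar\kappa,\bar\kappa)$. Such cardinals are weakly Mahlo \cite[Proposition 3.3]{Shrewd}. Restricting both $\theta$ and $\bar\theta$ to $C^{(n)}$ defines the \emph{$C^{(n)}$-weakly shrewd} cardinals. We use the following results.

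\begin{theorem}[{\cite[Proposition 3.2, Theorems 3.5 and 6.7]{Luecke}}]\label{thm:shrewd}
\leavevmode
\begin{enumerate}
\item Every $C^{(n)}$-weakly shrewd cardinal is weakly shrewd.
\item If $\Ord$ is essentially faint, then, for each $n$, the $C^{(n)}$-weakly shrewd cardinals form a proper class.
\item All abstract logics have weak L\"owenheim--Skolem--Tarski numbers if and only if, for each $n$ and each cardinal $\eta$, some $C^{(n)}$-weakly shrewd $\kappa$ satisfies $\delta^\eta<\kappa$ for all $\delta<\kappa$.
\end{enumerate}
\end{theorem}

Let $\cf(\lambda)\leq\eta<\lambda$. The set $\mathrm{PP}_\eta(\lambda)$ consists of the cofinalities of the ultraproducts $\prod a/U$, where $a$ is a set of at most $\eta$ regular cardinals below $\lambda$ and $U$ is an ultrafilter on $a$ containing no bounded subset of $\lambda$. Its supremum is the \emph{pseudopower} $\pp_\eta(\lambda)$, and $\pp(\lambda)=\pp_{\cf(\lambda)}(\lambda)$. The \emph{covering number} $\cov(\lambda,\lambda,\omega_1,2)$ is the least size of a family of subsets of $\lambda$, each of size less than $\lambda$, such that every countable subset of $\lambda$ is contained in a member of the family.

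\begin{theorem}[Shelah; see {\cite[Theorems 5.3 and 5.8]{Skeptics}} and {\cite[Chapter II]{CA}}]\label{thm:Shelah}
Let $\cf(\lambda)\leq\eta<\lambda$.
\begin{enumerate}
\item $\mathrm{PP}_\eta(\lambda)$ is an interval of regular cardinals with minimum $\lambda^+$.
\item If $\cf(\lambda)>\omega$, then there is a family of at most $\pp_\eta(\lambda)$ subsets of $\lambda$, each of size less than $\lambda$, such that every subset of $\lambda$ of size at most $\eta$ is covered by countably many members of the family.
\end{enumerate}
\end{theorem}

The point of the next lemma is that a representation of $\kappa$ as the cofinality of an ultraproduct is a definition of $\kappa$ from small parameters.

\begin{lemma}\label{lem:pcf}
Let $\kappa$ be weakly shrewd and let $\eta$ be an infinite cardinal with $2^\eta<\kappa$.
\begin{enumerate}
\item If $\cf(\lambda)\leq\eta<\lambda<\kappa$, then $\pp_\eta(\lambda)<\kappa$.
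\item If the least cardinal $\lambda$ with $\lambda^\eta\geq\kappa$ is below $\kappa$, then $\lambda>2^\eta$, $\cf(\lambda)=\omega$ and
\[\pp(\lambda)<\kappa<\lambda^\omega=\cov(\lambda,\lambda,\omega_1,2).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation that is also implicit in \cite[Lemma 4.3]{Luecke}.

\begin{claim*}
No $\Sigma_2$-formula with a parameter in $\HH(\kappa)$ defines $\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose that $\psi(\kappa,x)$ holds, where $\psi$ is $\Sigma_2$ and $x\in\HH(\kappa)$. Code $x$ by a subset $z_0$ of an infinite cardinal $\beta<\kappa$, and set $z=\{\beta\}\cup\{\beta+1+i\mid i\in z_0\}$. For $\theta\in C^{(2)}$ above $\kappa$, the model $\HH(\theta)$ satisfies that $z$ is non-empty and that $\psi$ holds of $\kappa$ and the set coded by $z$.

Reflect this statement to $\bar\kappa<\kappa$ and $\HH(\bar\theta)$. Since $z\cap\bar\kappa\neq\emptyset$, we have $\beta<\bar\kappa$, and hence $z\subseteq\bar\kappa$. So $\psi(\bar\kappa,x)$ holds in $\HH(\bar\theta)$. It holds in $\VV$ because $\HH(\bar\theta)\prec_{\Sigma_1}\VV$.
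\end{proof}

The statements $\kappa=\pp_\eta(\lambda)$, $\kappa=\cf(\prod a/U)$ and $\kappa=\lambda^\omega$ can be verified in any sufficiently large $\VV_\alpha$, so they are $\Sigma_2$.

(1) By the claim, $\pp_\eta(\lambda)\neq\kappa$. If $\pp_\eta(\lambda)>\kappa$, then Theorem \ref{thm:Shelah}(1) gives $\kappa=\cf(\prod a/U)$, where $a\subseteq\lambda$ and $|a|\leq\eta$. Since $2^\eta<\kappa$, the pair $\langle a,U\rangle$ lies in $\HH(\kappa)$, contrary to the claim.

(2) By minimality, $\mu^\eta<\lambda$ for all $\mu<\lambda$, and in particular $2^\eta<\lambda$. As $\lambda^\eta>\lambda$, it follows that $\rho=\cf(\lambda)$ is at most $\eta$ and $\lambda^\eta=\lambda^\rho$ \cite[Theorem 5.20]{Jech}.

Suppose that $\rho>\omega$. Let $\mathcal Y$ be the family given by Theorem \ref{thm:Shelah}(2), so that $|\mathcal Y|<\kappa$ by (1). Fix an increasing cofinal sequence $\langle\lambda_i\mid i<\rho\rangle$ in $\lambda$ and an injection $e$ into $\lambda$ from the set of bounded subsets of $\lambda$ of size at most $\eta$.

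Given $x\subseteq\lambda$ of size at most $\eta$, countably many members of $\mathcal Y$ cover $\{e(x\cap\lambda_i)\mid i<\rho\}$. One of them, say $Y$, contains $e(x\cap\lambda_i)$ for unboundedly many $i$. So $x$ is determined by a subset of $Y$ of size at most $\eta$. Since $|Y|^\eta<\lambda$, we obtain $\lambda^\eta\leq|\mathcal Y|\cdot\lambda<\kappa$, a contradiction.

Thus $\rho=\omega$ and $\lambda^\omega\geq\kappa$. The claim makes this inequality strict, and (1) gives $\pp(\lambda)<\kappa$. Every set of size less than $\lambda$ has fewer than $\lambda$ countable subsets, so $\lambda^\omega=\cov(\lambda,\lambda,\omega_1,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pcf}]
By Theorem \ref{thm:shrewd}(3), there are $n$ and $\eta_0$ such that every $C^{(n)}$-weakly shrewd $\kappa$ satisfies $\delta^{\eta_0}\geq\kappa$ for some $\delta<\kappa$. Given any infinite $\eta\geq\eta_0$, Theorem \ref{thm:shrewd}(2) provides such a cardinal $\kappa$ above $2^\eta$. It is weakly shrewd, and hence weakly Mahlo. Lemma \ref{lem:pcf}(2) gives $\lambda>2^\eta$ of countable cofinality with $\pp(\lambda)<\kappa<\cov(\lambda,\lambda,\omega_1,2)$.
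\end{proof}

\section{Open questions}

Theorem \ref{thm:threshold} is optimal with respect to the size of theories, but its large cardinal hypothesis is far from the lower bound in Remark \ref{rem:sharp}.

\begin{question}
What is the consistency strength of the conjunction of (a) and (b) in Theorem \ref{thm:threshold}(1)?
\end{question}

By Lemma \ref{lem:pcf}, a negative answer to the next question would answer \cite[Question 7.1]{Luecke} affirmatively. A positive answer would solve the cov vs.\ pp problem.

\begin{question}
Is it consistent that a weakly shrewd cardinal $\kappa$ satisfies $2^\omega<\lambda<\kappa<\lambda^\omega$ for some cardinal $\lambda$?
\end{question}

\end{document}
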